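\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the optimal bifactor bound for\\
metric uncapacitated facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Byrka and Aardal that
LP rounding yields a $(\gamma,1+2e^{-\gamma})$-approximation for metric
uncapacitated facility location whenever $\gamma\ge\gamma_0\approx1.67736$.
The hard part of the original proof is a case analysis that bounds the cost of
sending a client through its cluster center. We replace it by two applications
of the triangle inequality and one integration. A tail bound and the convexity
of the exponential function then finish the argument. The proof applies to any
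feasible fractional solution, and it bounds each facility and each client
separately. The $1.5$-approximation follows by the usual combination with the
greedy algorithm of Jain, Mahdian and Saberi.
\end{abstract}
{\bf Key words.} Facility location, bifactor approximation, randomized rounding.

\section{Introduction}

\subsection{Background on the problem}

An instance of uncapacitated facility location (UFL) consists of finite
nonempty sets $\F$ of \emph{facilities} and $\C$ of \emph{clients}, opening
costs $f_i\ge0$, and connection costs $c_{ij}\ge0$. A solution opens some
facilities and assigns every client to one of them, and it pays for both the
openings and the assignments. We consider only \emph{metric} instances, in which
\begin{equation}\label{eq:triangle}
 c_{i'j}\le c_{ij}+c_{ik}+c_{i'k}
 \qquad\text{for all } i,i'\in\F \text{ and } j,k\in\C .
\end{equation}
A \emph{$(\lambda_f,\lambda_c)$-approximation algorithm} runs in polynomial
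time and pays, in expectation, at most $\lambda_fF+\lambda_cC$, where $F$ and
$C$ are the opening and connection costs of an optimal solution.

Under a standard complexity assumption, Guha and Khuller~\cite{GK} ruled out
ratios below $1.463\ldots$, and Jain, Mahdian and Saberi~\cite{JMS} ruled out
all pairs with $\lambda_c<1+2e^{-\lambda_f}$. On the algorithmic side, the
constant ratio of Shmoys, Tardos and Aardal~\cite{STA} was lowered to $1+2/e$
by Chudak and Shmoys~\cite{CS}, to $1.58$ by Sviridenko~\cite{Svi}, and to
$1.52$ by Mahdian, Ye and Zhang~\cite{MYZ}. Byrka and Aardal~\cite{BA} were the
first to reach the curve $(\gamma,1+2e^{-\gamma})$. They did so for
$\gamma\ge\gamma_0\approx1.67736$ and deduced the ratio $1.5$, which
Li~\cite{Li} improved to $1.488$.

The remaining gap was closed in 2026. OpenAI's analysis~\cite{OAI} of the
iterative rounding of Byrka et al.~\cite{BGH} implies the Guha--Khuller ratio
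up to an arbitrary $\varepsilon>0$. Hajiaghayi, Mahdian and
Mirrokni~\cite{HMM} removed the $\varepsilon$, and their rounding followed by
greedy augmentation covers the whole curve. These results are stronger than
the theorem proved here. They also take much more work, since they follow a
potential function through an iterative process and rest on a separately
proved comparison inequality.

\subsection{Earlier proofs and techniques}

The algorithm analyzed in~\cite{BA} scales a fractional solution by $\gamma$,
keeps the nearest unit of facilities for each client (the filtering of Lin and
Vitter~\cite{LV}), forms clusters by the rule of~\cite{Svi}, and rounds as
in~\cite{CS}. When none of the facilities that fractionally serve a client is
opened, the client takes a \emph{detour} to the facility opened by its cluster
center. The difficulty is that this event changes the distribution of that
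facility.

Chudak and Shmoys bound the detour in terms of dual variables, by asking
whether some shared facility is closer to the center than average. The finer
bound needed for the curve is Lemma~3.1 of~\cite{BA}. Its proof assumes
$\gamma<2$, divides the cluster into three parts, and compares their average
distances in three cases. The analysis in~\cite{BA} also uses the dual program,
an irregularity parameter, and a lemma on the conditional distance to the
nearest open facility.

Byrka, Ghodsi and Srinivasan~\cite{BGS} eliminated the dual and obtained a
bound for each client, but they quote both lemmas from~\cite{BA}.
Li~\cite{Li} sharpened the detour lemma by a similar case analysis, and
expressed the connection cost through the client's distance profile.
Dabas, Khuller and Maiti~\cite{DKM} give a short analysis of a related
rounding, in which they truncate the connection cost at the worst-case length
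of the detour and integrate tail probabilities. This avoids the detour lemma,
but the resulting estimate meets the curve only for $\gamma>2$.

\subsection{Our contribution}

We prove the theorem of Byrka and Aardal, with the same constant $\gamma_0$,
from first principles (Theorem~\ref{thm:main}). The algorithm is theirs up to
presentation, and the quantity $T_j$ by which we bound the detour is Li's. What
is new is the argument.

\paragraph{Sketch of the proof.}
\begin{enumerate}
\item The average detour of client $j$ is at most $T_j$, \emph{whichever}
subset of its facilities is known to be closed. The proof is a single
integration over the cluster, with no cases and no upper bound on $\gamma$.
\item Because the subset is arbitrary, the connection cost can be truncated at
$T_j$, although $T_j$ bounds the detour only on average. Tail integration, as
in~\cite{DKM}, then takes the place of the lemma on conditional distances.
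\item The integrand is bounded by two convex functions. Comparing them with a
line at the ends of their intervals gives the theorem and the constant
$\gamma_0$.
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. Step~1 is carried out in
Section~\ref{sec:detour}, and Steps~2 and~3 in Section~\ref{sec:alg}. These
sections rely on no earlier result. Section~\ref{sec:15} derives the ratio
$1.5$, using the same published bound on the greedy algorithm as~\cite{BA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The LP relaxation}

A \emph{fractional solution} is a pair $(x,y)$ with
\[
 \sum_{i\in\F}x_{ij}=1\quad(j\in\C),\qquad
 0\le x_{ij}\le y_i\le1\quad(i\in\F,\ j\in\C).
\]
Its costs are $F=\sum_if_iy_i$ and $C=\sum_jC_j$, where
$C_j=\sum_ic_{ij}x_{ij}$. The LP relaxation minimizes $F+C$. From now on we fix
any fractional solution and a constant $\gamma>1$.

\subsection{Facilities as intervals}

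Represent each facility $i$ by its own copy of the interval $[0,\gamma y_i)$,
and let $\Omega$ be the disjoint union of these intervals. For a point $z$ in
the interval of $i$, put $c(j,z)=c_{ij}$. All subsets of $\Omega$ that we use
are finite unions of intervals of the form $[s,t)$, and $|X|$ denotes the total
length of $X$.

For a client $j$, let $B_j$ consist of the part $[0,\gamma x_{ij})$ of the
interval of each facility $i$. Then
\begin{equation}\label{eq:B}
 |B_j|=\gamma,\qquad \int_{B_j}c(j,z)\,dz=\gamma C_j .
\end{equation}
Arrange these parts by nondecreasing distance from $j$, and let
$N_j\subseteq B_j$ be the first unit of length. Define
\[
 a_j=\int_{N_j}c(j,z)\,dz,\qquad r_j=\max_{z\in N_j}c(j,z).
\]
Thus $c(j,\cdot)\le r_j$ on $N_j$, and $c(j,\cdot)\ge r_j$ on
$B_j\setminus N_j$.

\subsection{Clustering}\label{sec:cluster}

Scan the clients by nondecreasing $a_j+r_j$. Declare $j$ a \emph{center} if
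$N_j$ is disjoint from $N_k$ for all earlier centers $k$. The sets $N_k$ of the
centers are then pairwise disjoint, and every client $j$ has a center $k$,
possibly $j$ itself, such that
\begin{equation}\label{eq:center}
 N_j\cap N_k\ne\emptyset\qquad\text{and}\qquad a_k+r_k\le a_j+r_j .
\end{equation}
We fix one such $k$ and call it the center of $j$.

\section{Bounding the detour}\label{sec:detour}

\subsection{Motivation and intuition}

Client $j$ wants to reach a random point of $N_k$ outside a closed set
$X\subseteq B_j$. Draw a point $z$ from all of $N_k$. If $z\notin X$, the
client travels to $k$ through a point of $N_j\cap N_k$, and then on to $z$. If
$z\in X$, the client travels to $k$ \emph{through $z$}, and then on to a fresh
point of $N_k\setminus X$. Either route has three edges. One joins $k$ to the
unconditioned point $z$, so its mean length is $a_k$. Another has length at
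most $r_k$. The edge leaving $j$ ends in $B_j$, so its length can be charged to
$j$ itself.

\subsection{Details}

Define
\[
 T_j=a_j+2r_j+\int_{B_j\setminus N_j}\bigl(c(j,z)-r_j\bigr)\,dz .
\]

\begin{lemma}\label{lem:detour}
Let $k$ be the center of $j$, and let $X\subseteq B_j$ satisfy
$|N_k\setminus X|>0$. Then the average $\Delta$ of $c(j,\cdot)$ over
$N_k\setminus X$ is at most $T_j$.
\end{lemma}

\begin{proof}
Let $z\in N_k$. Applying~\eqref{eq:triangle} to the path from $j$ to $z$
through a point of $N_j\cap N_k$ and $k$ gives
\begin{equation}\label{eq:route1}
 c(j,z)\le r_j+r_k+c(k,z).
\end{equation}
Applying it to the path from $j$ through $z$ and $k$ to a point $w\in N_k$, and
averaging over $w\in N_k\setminus X$, gives
\begin{equation}\label{eq:route2}
 \Delta\le c(j,z)+r_k+c(k,z).
\end{equation}
Integrate~\eqref{eq:route1} over $N_k\setminus X$ and~\eqref{eq:route2} over
$N_k\cap X$, and add. Since $|N_k|=1$, the left sides sum to $\Delta$, and we get
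\[
 \Delta\le r_j+r_k+a_k+\int_{N_k\cap X}\bigl(c(j,z)-r_j\bigr)\,dz .
\]
The integrand is nonpositive on $N_j$ and nonnegative on $B_j\setminus N_j$, so
the integral is at most the one in the definition of $T_j$. Finally,
$r_k+a_k\le r_j+a_j$ by~\eqref{eq:center}.
\end{proof}

\section{The algorithm and its analysis}\label{sec:alg}

\noindent\textbf{Algorithm $R(\gamma)$}, applied to a fractional solution $(x,y)$:
\begin{enumerate}
\item Compute the sets $N_j$ and the centers as in Section~\ref{sec:prelim}.
\item Partition $\Omega$ into \emph{blocks}. The set $N_k$ of each center is a
block, and the rest of $\Omega$ is cut into intervals of length at most $1$.
\item Independently for each block $P$, draw one uniform point of $P$ with
probability $|P|$, and no point otherwise. Let $S$ be the set of points drawn.
\item Open each facility whose interval meets $S$, and assign each client to
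its nearest open facility.
\end{enumerate}
Any way of cutting in Step~2 will do for the analysis. Polynomially many blocks
suffice, and in Step~3 only the facility containing each point has to be
sampled. So the algorithm runs in polynomial time. (As in~\cite{BA}, we count
exact operations on reals if $\gamma$ is irrational.)

A block $P$ contributes a point of a set $X\subseteq\Omega$ with probability
$|X\cap P|$. Hence
\begin{equation}\label{eq:hit}
 \Pr[S\cap X\ne\emptyset]\le|X|,\qquad
 \Pr[S\cap X=\emptyset]=\prod_P\bigl(1-|X\cap P|\bigr)\le e^{-|X|}.
\end{equation}
Let $D_j$ be the connection cost that client $j$ pays, and for $u\ge0$ put
\[
 B_j(u)=\{z\in B_j: c(j,z)\le u\},\qquad m_j(u)=|B_j(u)| .
\]

\begin{lemma}\label{lem:tail}
Every client $j$ satisfies
$\displaystyle\E[D_j]\le\int_0^{T_j}e^{-m_j(u)}\,du$.
\end{lemma}

\begin{proof}
Let $Y$ be the minimum of $T_j$ and the distances $c(j,z)$ for
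$z\in S\cap B_j$. Let $X=B_j(T_j)$, and let $M$ be the event that $S$ misses
$X$. Outside $M$ we have $D_j\le Y$, and on $M$ we have $Y=T_j$.

Let $k$ be the center of $j$. The block $N_k$ always contributes a point, and
the blocks are independent. So if $\Pr[M]>0$, then conditionally on $M$ this
point is uniform in $N_k\setminus X$, and Lemma~\ref{lem:detour} gives
$\E[D_j\mid M]\le T_j$. Therefore $\E[D_j]\le\E[Y]$.

For $u<T_j$, we have $Y>u$ exactly when $S$ misses $B_j(u)$. Now
apply~\eqref{eq:hit} to $\E[Y]=\int_0^{T_j}\Pr[Y>u]\,du$.
\end{proof}

Let $\gamma_0$ be the zero of
\[
 \psi(\gamma)=(1-e^{-1})\gamma+(\gamma-2)e^{-\gamma}-1 .
\]
This function is increasing, because
$\psi'(\gamma)=1-e^{-1}-(\gamma-3)e^{-\gamma}\ge1-e^{-1}-e^{-4}>0$, and it
changes sign between $1.6773$ and $1.6774$. Expanding the equation that defines
$\gamma_0$ in~\cite{BA} gives $-\psi(\gamma_0)=0$, so the two constants agree.

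\begin{theorem}\label{thm:main}
Let $\gamma\ge\gamma_0$, and let $(x,y)$ be any fractional solution. Algorithm
$R(\gamma)$ opens each facility $i$ with probability at most $\gamma y_i$, and
$\E[D_j]\le(1+2e^{-\gamma})C_j$ for each client $j$. In particular, its expected
cost is at most
\[
 \gamma F+(1+2e^{-\gamma})\,C .
\]
\end{theorem}

\begin{proof}
The claim about facilities is the first inequality in~\eqref{eq:hit}. Fix a
client $j$, and write $r=r_j$ and $m=m_j(u)$. We have $m\in[0,1]$ for $u<r$,
and $m\in[1,\gamma]$ for $u\ge r$. Writing each distance as the length of the
set of $u\ge0$ below it, we obtain $a_j=\int_0^r(1-m)\,du$ and,
using~\eqref{eq:B},
\[
 T_j=\int_0^r(3-m)\,du+\int_r^\infty(\gamma-m)\,du,\qquad
 C_j=\int_0^\infty\Bigl(1-\frac m\gamma\Bigr)du .
\]
Since $e^{-m}\ge e^{-\gamma}$, Lemma~\ref{lem:tail} yields
\begin{align}
 \E[D_j]&\le e^{-\gamma}T_j+\int_0^\infty\bigl(e^{-m}-e^{-\gamma}\bigr)\,du
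 \label{eq:profile}\\
 &=\int_0^r g(m)\,du+\int_r^\infty h(m)\,du,\notag
\end{align}
where
\[
 g(m)=e^{-m}+(2-m)e^{-\gamma},\qquad h(m)=e^{-m}+(\gamma-1-m)e^{-\gamma}.
\]
Put $\ell(m)=(1+2e^{-\gamma})(1-m/\gamma)$. It suffices to show that $g\le\ell$
on $[0,1]$ and $h\le\ell$ on $[1,\gamma]$. As $g$ and $h$ are convex and $\ell$
is affine, only the endpoints need checking. Three of them are
\[
 g(0)=\ell(0),\qquad
 \ell(1)-g(1)=\frac{\psi(\gamma)}{\gamma}\ge0,\qquad
 h(\gamma)=0=\ell(\gamma).
\]
The fourth is $h(1)=e^{-1}+(\gamma-2)e^{-\gamma}$. It is at most
$g(1)\le\ell(1)$ if $\gamma\le3$, and at most $e^{-1}+e^{-3}<2/3<\ell(1)$ if
$\gamma>3$.
\end{proof}

With $\gamma=\gamma_0$ and an optimal solution of the LP relaxation, this is
Theorem~4.3 of~\cite{BA}. To compare with all solutions at once, round a
fractional solution that minimizes $\gamma F+(1+2e^{-\gamma})C$. The bound then
holds with $F$ and $C$ replaced by the costs of any fractional or integral
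solution. This gives a $(\gamma,1+2e^{-\gamma})$-approximation algorithm for
every $\gamma\ge\gamma_0$, and in particular the pair $(1.6774,1.3738)$.

\section{The ratio 1.5}\label{sec:15}

Let $F^*$ and $C^*$ be the opening and connection costs of an optimal solution
of the LP relaxation. We need one published result, due to Mahdian, Ye and
Zhang, about the greedy algorithm of Jain, Mahdian and Saberi~\cite{JMS}. We
state it in the form used in~\cite{BA}.

\begin{lemma}[\cite{MYZ}]\label{lem:jms}
On a metric instance, the greedy algorithm of~\cite{JMS} finds in polynomial
time a solution of cost at most $1.11\,F^*+1.7764\,C^*$.
\end{lemma}

\begin{theorem}
Run the greedy algorithm, apply $R(\gamma_0)$ to the optimal LP solution, and
keep the better outcome. Its expected cost is at most $1.5\,(F^*+C^*)$.
\end{theorem}

\begin{proof}
The smaller of two costs is at most any weighted average of them. By
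Lemma~\ref{lem:jms} and Theorem~\ref{thm:main}, the expected cost is therefore
at most
\[
 0.313\,(1.11F^*+1.7764C^*)+0.687\,(1.6774F^*+1.3738C^*),
\]
and the coefficients of $F^*$ and $C^*$ are both below $1.4999$.
\end{proof}

The weights are those of~\cite{BA}. The same computation applies to the
rational parameter $\gamma=1.6774$.

\section{Concluding remarks}

Inequality~\eqref{eq:profile} holds for every $\gamma>1$, and it contains two
later refinements of~\cite{BA}. Since $T_j=\gamma C_j+(3-\gamma)r_j$, it is the
bound on one client from which Li~\cite{Li} obtains the ratio $1.488$ by
choosing $\gamma$ at random. For $1<\gamma<\gamma_0$, checking the same four
endpoints against a higher line gives the connection factor
$(e^{-1}+e^{-\gamma})/(1-1/\gamma)$ of~\cite{BGS}.

The hypothesis $\gamma\ge\gamma_0$ enters only through $g(1)\le\ell(1)$. This
endpoint describes a client that has almost a unit of scaled opening at
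distance zero, and the rest at one positive distance. The methods
of~\cite{OAI,HMM} show that such clients are no obstacle to reaching the whole
curve. We do not know whether that can be done by an argument as short as the
one given here.

\end{document}
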